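\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathrm{sl}}
\newcommand{\fso}{\mathrm{so}}
\newcommand{\fsp}{\mathrm{sp}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
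\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title{Commuting Root Vectors and Bounded Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10, Secondary 22E46}

\begin{abstract}
Let $\fk$ be a reductive algebraic subalgebra of a complex reductive Lie algebra $\fg$. Penkov and Serganova proved that an infinite dimensional simple $(\fg,\fk)$-module with bounded $\fk$-multiplicities can exist only if $r_\fg\leq b_\fk$. Here $2r_\fg$ is the least dimension of a non-zero nilpotent orbit of $\fg$, and $b_\fk$ is the dimension of a Borel subalgebra of $\fk$. We give an elementary proof, which uses neither annihilators nor associated varieties. It produces $r_\fg$ commuting root vectors acting freely on one vector, and it rests on the vanishing of the trace of a commutator. We also give direct proofs of the sufficient condition of Penkov and Serganova and of their classification of bounded maximal subalgebras of $\fsl(n)$.
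\end{abstract}
\maketitle

\section{Introduction}

The general theory of $(\fg,\fk)$-modules with bounded $\fk$-multiplicities began with the paper \cite{PS} of I.~Penkov and V.~Serganova, and has been developed in \cite{P1}, \cite{P2}, \cite{Ki}. Recall that a subalgebra $\fk$, reductive in a reductive Lie algebra $\fg$, is \emph{bounded} if some infinite dimensional simple $\fg$-module is a direct sum of finite dimensional simple $\fk$-modules with uniformly bounded multiplicities. The main theorem of \cite{PS} (Corollary 4.6; we use the numbering of the 2007 preprint) states that a bounded subalgebra satisfies
\[
r_\fg\leq b_\fk ,
\]
and that for a strictly bounded subalgebra one may replace $r_\fg$ by the sum of the numbers $r_{\fg_i}$ over the simple ideals $\fg_i$ of $\fg$.

The proof in \cite{PS} has two parts. A count of weights shows that a simple bounded module $M$ has $\GKdim M\leq b_\fk$. The lower bound $\GKdim M\geq r_\fg$ comes from the associated variety $X_M$ of the annihilator of $M$. It requires the inequality $2\GKdim M\geq\dim X_M$, \cite[Theorem 9.11]{KL}, and the fact that $X_M$ is a union of nilpotent orbits. The later work of A.~Petukhov \cite{P1}, \cite{P2} and M.~Kitagawa \cite{Ki} gives finer information on associated varieties, using O.~Gabber's involutivity theorem \cite{G} or the geometry of Hamiltonian actions.

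Our aim is to remove this theory from the proof. We keep the count of weights. For the lower bound we find commuting elements $z_1,\dots,z_r\in\fg$, $r=r_\fg$, and a vector $v\in M$ such that the vectors $z_1^{a_1}\cdots z_r^{a_r}v$ are linearly independent. The elements are chosen one at a time, and rational functions of those already chosen are treated as scalars. The first is a highest root vector $e$. If $[p,q]=e$, then $p$ and $q$ cannot both be locally finite, because a non-zero scalar matrix is not a commutator. Hence one of them can be chosen next, and the root system supplies $r-1$ such pairs which commute with each other. The complete proof occupies Sections \ref{secPrelim} and \ref{secNec}. Apart from basic facts on roots, it uses only the Poincar\'e--Birkhoff--Witt (PBW) theorem and Weyl's dimension formula. It bypasses, and does not reprove, the intermediate estimate $\dim X_M\leq 2b_\fk$.

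The ingredients have a history. A.~Joseph \cite{J} used the Heisenberg subalgebra of the highest root in his study of minimal realizations of $\fg$. Localization at commuting variables is a known way to estimate growth, in particular to prove Bernstein's inequality for Weyl algebras; compare \cite[Chapter 8]{MR} and \cite{Sm}. The alternative between injective and locally nilpotent root vectors is familiar from S.~Fernando's work \cite{F}. Pairs of elements acting freely occur in \cite[Example 4.8, Lemma 9.1]{PS}.

One hypothesis has to be made explicit. The inequality $r_\fg\leq b_\fk$ is stated in \cite{PS} without assuming that $\fk$ is algebraic, and in that generality it is false (Example \ref{exTorus}). We prove an inequality which holds for every $\fk$ reductive in $\fg$, and which implies the stated one for all algebraic $\fk$.

The last two sections treat the other two general results of \cite{PS}. In Section \ref{secSuff} we prove the sufficient condition \cite[Theorem 5.2]{PS}. The module is the same as there, but the theorems of Bott--Borel--Weil, Kashiwara and Beilinson--Bernstein are not needed. In Section \ref{secMax} we recover the classification \cite[Theorem 6.3]{PS}. One lemma on graded Lie algebras replaces six separate computations and the appeal to V.~Kac's list of spherical modules \cite{K}.

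\section{Notation}

The ground field is $\CC$ unless another field is named, and algebraic groups are connected. We fix a reductive group $G$ with Lie algebra $\fg$, and denote the simple ideals of $\fg$ by $\fg_1,\dots,\fg_s$. The enveloping algebra $U=U(\fg)$ carries its usual filtration $U_0\subset U_1\subset\cdots$. We write $S(\cdot)$ for a symmetric algebra. The least dimension of a non-zero nilpotent orbit in $\fg$ is $2r_\fg$, so that $r_\fg\leq r_{\fg_i}$ for all $i$. In a simple Lie algebra this minimum is attained on the orbit of a highest root vector, the \emph{minimal orbit}.

The subalgebra $\fk$ is always reductive in $\fg$. A \emph{$(\fg,\fk)$-module} is a $\fg$-module which is a direct sum of finite dimensional simple $\fk$-modules. It is \emph{bounded} if their multiplicities have a common finite bound, and \emph{multiplicity free} if $1$ is such a bound. For a $\fg$-module $M$, let $\fg[M]$ be the set of elements of $\fg$ which act locally finitely on $M$. We call $\fk$ \emph{strictly bounded} if there is an infinite dimensional simple bounded $(\fg,\fk)$-module $M$ with $\fg_i\not\subset\fg[M]$ for all $i$.

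Fix a Cartan subalgebra $\fh_\fk\subset\fk$ and a set $\Delta_\fk^+$ of positive roots of $\fk$. The weights of $\fh_\fk$ in $\fg$ generate a free abelian group $L\subset\fh_\fk^*$. Put
\[
b_\fk:=|\Delta_\fk^+|+\dim\fh_\fk,\qquad \tilde b_\fk:=|\Delta_\fk^+|+\rk_\ZZ L .
\]
We call $\fk$ \emph{algebraic} if it is the Lie algebra of a closed reductive subgroup $K\subset G$. Every semisimple subalgebra is algebraic. For algebraic $\fk$ the group $L$ lies in the character lattice of a maximal torus of $K$, and therefore $\tilde b_\fk\leq b_\fk$.

\section{Preliminary Results}\label{secPrelim}

\begin{lemma}\label{lePBW}
Let a Lie algebra $\fl$ with basis $x_1,\dots,x_d$ act $F$-linearly on a vector space over a field $F\supset\CC$. If each $x_j$ is locally finite over $F$, then each vector $w$ lies in a finite dimensional $\fl$-stable $F$-subspace.
\end{lemma}

\begin{proof}
The space $F[x_1]\cdots F[x_d]\,w$ is finite dimensional by assumption, and it is $\fl$-stable by the PBW theorem.
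\end{proof}

Let $M$ be a $\fg$-module. We call an abelian subalgebra $\fa\subset\fg$ \emph{$M$-free} if some vector of $M$ has zero annihilator in $U(\fa)=S(\fa)$. Let $F_\fa$ be the field of fractions of $S(\fa)$, and put
\[
M_\fa:=F_\fa\otimes_{S(\fa)}M .
\]
Then $\fa$ is $M$-free if and only if $M_\fa\neq0$. The centralizer of $\fa$ in $\fg$ acts $F_\fa$-linearly on $M_\fa$.

\begin{lemma}\label{leAdjoin}
Let $\fa$ be $M$-free, and let $x_1,\dots,x_d$ be a basis of a subalgebra $\fl\subset\fg$ which commutes with $\fa$. Assume that $M_\fa$ has no non-zero finite dimensional $\fl$-stable $F_\fa$-subspace. Then, for some $j$, we have $x_j\notin\fa$ and $\fa\oplus\CC x_j$ is $M$-free.
\end{lemma}

\begin{proof}
By Lemma \ref{lePBW}, some $x_j$ is not locally finite on $M_\fa$ over $F_\fa$. In particular $x_j\notin\fa$. Since $M$ spans $M_\fa$, there is $v\in M$ such that the images of $v,x_jv,x_j^2v,\dots$ are linearly independent over $F_\fa$. Thus no non-zero element of $S(\fa)[x_j]$ kills $v$.
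\end{proof}

The next lemma describes the well known Heisenberg subalgebra of the highest root.

\begin{lemma}\label{leHeis}
Let $\fg$ be simple, and let $e$ lie in the minimal orbit. Then there are elements $p_j,q_j\in\fg$, $1\leq j\leq r_\fg-1$, which commute with $e$ and satisfy
\[
[p_j,q_k]=\delta_{jk}e,\qquad [p_j,p_k]=[q_j,q_k]=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $e$ is a root vector of the highest root $\theta$. Let $R$ be the set of roots $\alpha$ such that $\theta-\alpha$ is a root. The tangent space $[\fg,e]$ to the orbit is spanned by $e$, the coroot $\check\theta$, and the root spaces $\fg^\alpha$, $\alpha\in R$. Hence $|R|=2r_\fg-2$. As $\theta/2$ is not a root, $R$ splits into $r_\fg-1$ pairs $\{\alpha,\theta-\alpha\}$. Let $p_j,q_j$ be root vectors for the $j$-th pair, scaled so that $[p_j,q_j]=e$.

Since $\theta$ is long, $\beta(\check\theta)\leq1$ for all roots $\beta\neq\theta$. Applying this to $\alpha$ and $\theta-\alpha$, we get $\alpha(\check\theta)=1$ for $\alpha\in R$. So a sum of two elements of $R\cup\{\theta\}$ takes a value at least $2$ on $\check\theta$. It is therefore non-zero, and it is a root only if it equals $\theta$. This gives the remaining relations.
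\end{proof}

The last lemma is the count of weights from \cite[Theorem 4.4]{PS}.

\begin{lemma}\label{leCount}
If $M$ is a bounded $(\fg,\fk)$-module and $v\in M$, then $\dim U_nv=O(n^{\tilde b_\fk})$.
\end{lemma}

\begin{proof}
The space $U_nv$ lies in the finite dimensional $\fk$-module $M_n:=U_nU(\fk)v$. A weight of $M_n$ is a weight of $M_0$ plus a sum of at most $n$ weights of $\fg$. In a $\ZZ$-basis of $L$ such a sum has integer coordinates of size $O(n)$. Hence the simple constituents of $M_n$ have $O(n^{\rk_\ZZ L})$ possible highest weights, all of norm $O(n)$. By Weyl's formula each constituent has dimension $O(n^{|\Delta_\fk^+|})$, and by assumption the multiplicities are bounded.
\end{proof}

\section{A necessary condition for boundedness}\label{secNec}

The following statement does not involve $\fk$.

\begin{theorem}\label{thFree}
Let $M$ be a simple $\fg$-module with $\fg_i\not\subset\fg[M]$ for $i=1,\dots,t$. Then $\fg$ has an $M$-free abelian subalgebra of dimension $r_{\fg_1}+\dots+r_{\fg_t}$.
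\end{theorem}

\begin{proof}
The zero subalgebra is $M$-free. It therefore suffices, for $i\leq t$, to enlarge a given $M$-free subalgebra $\fa\subset\fg_1\oplus\dots\oplus\fg_{i-1}$ by $r_{\fg_i}$ elements of $\fg_i$.

We first adjoin an element of the minimal orbit of $\fg_i$. The span of this orbit is an ideal, so the orbit contains a basis of $\fg_i$. By Lemma \ref{lePBW}, some element $x$ of this basis is not locally nilpotent on $M$. As $\ad x$ is nilpotent, the vectors killed by a power of $x$ form a submodule of $M$, which must be zero. So $x$ is injective on $M$, and hence on the localization $M_\fa$. But a root vector acts nilpotently in any finite dimensional representation of $\fg_i$ over a field of characteristic zero. Thus $M_\fa$ has no non-zero finite dimensional $\fg_i$-stable $F_\fa$-subspace. By Lemma \ref{leAdjoin}, $\fa\oplus\CC e$ is $M$-free for some element $e$ of our basis.

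Now choose $p_j,q_j\in\fg_i$ for this $e$ as in Lemma \ref{leHeis}. We adjoin one element from each of the $r_{\fg_i}-1$ pairs. Assume that an $M$-free subalgebra $\fa'$ has been obtained from $\fa\oplus\CC e$ by using the first $j-1$ pairs. The subalgebra $\fl$ with basis $p_j,q_j,e$ commutes with $\fa'$, and $e$ acts on $M_{\fa'}$ as the non-zero scalar $e\in F_{\fa'}$. On an $\fl$-stable $F_{\fa'}$-subspace of finite dimension $m$ we have
\[
0=\tr\,[p_j,q_j]=me ,
\]
so $m=0$. By Lemma \ref{leAdjoin}, one of $p_j,q_j$ can be adjoined to $\fa'$.
\end{proof}

We can now prove the theorem of Penkov and Serganova.

\begin{theorem}\label{thMain}
If $\fk$ is bounded, then $r_\fg\leq\tilde b_\fk$. If $\fk$ is strictly bounded, then $r_{\fg_1}+\dots+r_{\fg_s}\leq\tilde b_\fk$. In particular, for algebraic $\fk$ we have respectively
\[
r_\fg\leq b_\fk\qquad\text{and}\qquad r_{\fg_1}+\dots+r_{\fg_s}\leq b_\fk .
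\]
\end{theorem}

\begin{proof}
Let $M$ be an infinite dimensional simple bounded $(\fg,\fk)$-module, and let $r$ be the sum of the numbers $r_{\fg_i}$ over all $i$ with $\fg_i\not\subset\fg[M]$. By Theorem \ref{thFree}, some $v\in M$ generates a free module over an abelian subalgebra of dimension $r$. Lemma \ref{leCount} gives
\[
\binom{n+r}{r}\leq\dim U_nv=O(n^{\tilde b_\fk}),
\]
hence $r\leq\tilde b_\fk$. This settles the strictly bounded case.

It remains to see that $r\geq r_\fg$, for which it suffices that $\fg_i\not\subset\fg[M]$ for one $i$. The center of $\fg$ lies in $\fg[M]$, since it preserves the finite dimensional $\fk$-isotypic components of $M$. If all $\fg_i$ lay in $\fg[M]$ as well, then $M$ would be finite dimensional by Lemma \ref{lePBW}.
\end{proof}

\begin{example}\label{exTorus}
For non-algebraic $\fk$ one cannot replace $\tilde b_\fk$ by $b_\fk$. Let $\fg=\fsl(3)$ act by linear vector fields in $t,x,y$ on the span $M$ of the monomials $t^{1/2-i-j}x^iy^j$, $i,j\in\ZZ_{\geq0}$. Let $\fk$ be spanned by the traceless part of $x\partial_x+\sqrt2\,y\partial_y$. Its eigenvalues on the monomials are $i+j\sqrt2$ plus a constant. They are distinct, so $M$ is multiplicity free and every non-zero submodule contains a monomial. The operators $t\partial_x,t\partial_y,x\partial_t,y\partial_t$ lead from any monomial to any other, so $M$ is simple. Here $b_\fk=1$, while $r_\fg=\tilde b_\fk=2$. This phenomenon is implicit in \cite[Section 4]{P2}, where boundedness over $\fk$ is shown to be equivalent to boundedness over its algebraic hull.
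\end{example}

\section{A construction of multiplicity free modules}\label{secSuff}

Let $K\subset G$ be a closed reductive subgroup with Lie algebra $\fk$. Let $P\subset G$ be a parabolic subgroup such that $Q:=K\cap P$ is parabolic in $K$, and let $Q_0$ be a Levi subgroup of $Q$. The $K$-orbit $Z=K/Q$ of the base point $o\in X:=G/P$ is closed. Denote its codimension by $c$ and its normal bundle by $\cN$. The fiber of $\cN$ at $o$ is $N=\fg/(\fk+\fp)$, where $\fp=\Lie P$. The $Q_0$-module $N$ is \emph{spherical} if a Borel subgroup of $Q_0$ has an open orbit in it.

Following \cite{PS}, we consider the $\mathcal D$-module direct image $\cM$ of $\cO_Z$ under $Z\hookrightarrow X$. Its local sections are combinations of transversal derivatives of the delta function of $Z$. We use only the following standard description (see \cite[Chapters 1 and 11]{HTT} for direct images and equivariance). The sheaf $\cM$ is a $K$-equivariant $\mathcal D_X$-module, so $M:=\Gamma(X,\cM)$ is a $(\fg,\fk)$-module. The order of the derivatives defines an exhaustive $K$-stable filtration $0=\cM_{-1}\subset\cM_0\subset\cdots$ with
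\[
\cM_j/\cM_{j-1}\simeq\Lambda^c\cN\otimes S^j\cN .
\]
A vector field maps $\cM_j$ to $\cM_{j+1}$, and acts on the quotients as multiplication by its normal component. Thus each non-zero $m\in M$ has an \emph{order} $j$ and a non-zero \emph{leading term} $\sigma(m)\in\Gamma(Z,\Lambda^c\cN\otimes S^j\cN)$. If $N=0$, then $M=\CC$, so this case must be excluded.

\begin{theorem}\label{thSuff}
Assume that $N$ is non-zero and spherical. Then $M$ is multiplicity free and has an infinite dimensional simple subquotient. In particular, $\fk$ is bounded.
\end{theorem}

\begin{proof}
Fix a Borel subgroup $B_0\subset Q_0$. Two $B_0$-eigenfunctions on $N$ of the same weight are proportional on the open orbit, hence everywhere. So $S(N^*)$ and its graded dual $S(N)$ are multiplicity free $Q_0$-modules.

Let $B$ be the Borel subgroup of $K$ generated by $B_0$ and the unipotent radical of the parabolic subgroup opposite to $Q$ with respect to $Q_0$. The orbit $B\cdot o$ is dense in $Z$. Hence, for a $B$-eigenvector $m\in M$, the value $\sigma(m)(o)$ is non-zero, and it is a $B_0$-eigenvector of the same weight in $\Lambda^cN\otimes S(N)$. The weight therefore determines the order of $m$ and the line $\CC\,\sigma(m)(o)$. So $m\mapsto\sigma(m)(o)$ is an injective linear map from each $B$-eigenspace of $M$ to a line. This shows that $M$ is multiplicity free.

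Choose $\xi_1,\dots,\xi_c\in\fg$ which project to a basis of $N$. The exterior product of the normal components of these vector fields is a section $m$ of $\cM_0=\Lambda^c\cN$ which does not vanish at $o$. Evaluation at $o$ shows that $\xi_1^jm$ has order exactly $j$. Hence $\dim M=\infty$.

It follows that $M$ contains a non-trivial simple $\fk$-module $W$. Let $M'$ be a simple quotient of the cyclic module $UW$. It contains a copy of $W$, so it is non-trivial. The center of $\fg$ and the Casimir element of $[\fg,\fg]$ define bi-invariant operators on $G$ and lie in $U\fp$. Hence they act by zero on $\cO_X$, and so on $\cM$ and on $M'$. A finite dimensional simple module with this property is trivial. Thus $\dim M'=\infty$.
\end{proof}

\section{On bounded maximal subalgebras of $\fsl(n)$}\label{secMax}

Theorems \ref{thMain} and \ref{thSuff} yield the classification of \cite[Theorem 6.3]{PS}. Its extension to non-maximal subalgebras is due to Petukhov \cite{P1} and is not discussed here.

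\begin{theorem}\label{thMax}
Let $\fg=\fsl(V)$, $\dim V=n$, and let $\fk$ be a maximal proper subalgebra of $\fg$ which is reductive in $\fg$. Then $\fk$ is bounded if and only if $b_\fk\geq n-1$.
\end{theorem}

Such a subalgebra acts irreducibly on $V$. Otherwise it would lie in a proper parabolic subalgebra, hence equal it, and so would not be reductive. It follows that $\fk$ is semisimple and $n\geq3$.

We need two lemmas. The first shortens the enumeration in \cite{PS}, and its opening step is the easy direction of E.~Dynkin's classification \cite{D}.

\begin{lemma}\label{leList}
Let $\fk$ be as in Theorem \ref{thMax}, with $b_\fk\geq n-1$. Then either $\fk=\fsp(V)$, or, up to replacing $V$ by $V^*$, the pair $(\fk,V)$ occurs in the first two columns of the following table. (The last two columns are used below.)
\[
\begin{array}{l|l|l|l}
\fk & V & \fs & c\\ \hline
\fso(n),\ n\geq3 & \CC^n & \fso(n+2) & 1\\
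\fsl(p)\oplus\fsl(q),\ p,q\geq2 & \CC^p\otimes\CC^q & \fsl(p+q) & (p-1)(q-1)\\
\fsl(m),\ m\geq3 & S^2\CC^m & \fsp(2m) & m(m-1)/2\\
\fsl(m),\ m\geq5 & \Lambda^2\CC^m & \fso(2m) & (m-2)(m-3)/2\\
\fso(10) & \CC^{16} & E_6 & 5\\
E_6 & \CC^{27} & E_7 & 10
\end{array}
\]
\end{lemma}

\begin{proof}
If $V\simeq V^*$, then $\fk$ lies in $\fso(V)$ or $\fsp(V)$. If $\fk$ is not simple, then $V$ is a tensor product and $\fk$ lies in some $\fsl(p)\oplus\fsl(q)$. In both cases maximality gives equality.

Let now $\fk$ be simple and $V\not\simeq V^*$. Then the highest weight $\lambda$ of $V$ involves a fundamental weight which is not self-dual. So $\fk$ is $\fsl(m)$ with $m\geq3$, $\fso(2p)$ with odd $p\geq5$, or $E_6$. The upper bound $b_\fk+1$ for $\dim V$ equals respectively $\binom{m+1}2$, $p^2+1$, or $43$. By Weyl's formula, $\dim V$ increases strictly with each coordinate of $\lambda$.

For $\fso(2p)$, the weight $\lambda$ involves a half-spin weight, so $2^{p-1}\leq p^2+1$ and $p=5$. The smallest non-trivial simple modules have dimensions $10,16,16,45$ for $\fso(10)$, and $27,27,78$ for $E_6$. This gives the last two rows.

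For $\fsl(m)$, a dominant weight involving two different fundamental weights has at least $m(m-1)$ conjugates under the Weyl group. This exceeds the bound for $m\geq4$, and for $m=3$ such a highest weight gives $\dim V\geq8>6$. So, up to duality, $\lambda=a\omega_k$ with $k<m/2$. If $k\geq3$, then $m\geq7$ and $\dim V\geq\binom m3>\binom{m+1}2$. If $k=2$, then $a=1$, since the module with highest weight $2\omega_2$ has the weight $\omega_1+\omega_3$ and is already too large. If $k=1$, then $a=2$, since $a=1$ gives $\fk=\fg$ and $a=2$ attains the bound.
\end{proof}

Part (a) of the second lemma is classical. It is the geometric form of the multiplicity one theorem of Hua, Kostant and Schmid \cite{Sch}. The induction in its proof is Harish-Chandra's construction of strongly orthogonal roots; see also \cite{MRS}. We observe that the same induction step identifies the normal module $N$.

\begin{lemma}\label{leGraded}
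Let $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ be a $\ZZ$-graded reductive Lie algebra with a Cartan subalgebra $\ft\subset\fs_0$.
\begin{itemize}
\item[(a)] There are a Borel subalgebra $\fb\subset\fs_0$ and $x\in\fs_1$ with $[\fb,x]=\fs_1$.
\item[(b)] Let $\fs$ be simple, let $V=\fs_1\neq0$, and let $K\subset SL(V)$ be the subgroup defined by $\fk=[\fs_0,\fs_0]$. If $K$ is not transitive on $\PP(V)$, then $\fk$ is bounded in $\fsl(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose positive roots of $\fs$ which include the roots of $\fs_1$. Let $\fb$ be spanned by $\ft$ and the negative root spaces of $\fs_0$. We argue by induction on $\dim\fs_1$, and may assume $\fs_1\neq0$.

Let $\theta$ be the highest root of a simple ideal which meets $\fs_1$ non-trivially, and let $e,h,f$ be the corresponding $\fsl(2)$-triple. Then $e\in\fs_1$. Write $\fs_i(j)$ for the $j$-eigenspace of $\ad h$ in $\fs_i$. Every positive root other than $\theta$ takes the value $0$ or $1$ on $h$. The centralizer $\fs'$ of the triple is spanned by $\ker\theta\subset\ft$ and the root spaces on which $\ad h$ vanishes. It is a graded algebra of the same kind as $\fs$. By $\fsl(2)$-theory,
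\begin{equation}\label{eqPeirce}
\begin{gathered}
\fs_1=\CC e\oplus\fs_1(1)\oplus\fs_1',\\
[\fs_0(-1),e]=\fs_1(1),\qquad [\fs_0,e]=\CC e\oplus\fs_1(1).
\end{gathered}
\end{equation}
By induction, $[\fb',x']=\fs_1'$ for $\fb'=\fb\cap\fs'$ and some $x'\in\fs_1'$. Put $x=e+x'$. We have $\fs_0(-1)\subset\fb$ and $[\fs_0(-1),x']\subset\fs_1(-1)=0$. Therefore
\[
[h,x]=2e,\qquad[\fs_0(-1),x]=\fs_1(1),\qquad[\fb',x]=\fs_1',
\]
which gives $[\fb,x]=\fs_1$.

(b) We apply Theorem \ref{thSuff} to $X=\PP(V)$ and $o=\CC e$. Here $\fs_0=\fk\oplus\CC z$, where $z$ is the grading element, and $z$ acts trivially on $X$. The stabilizer of $o$ in $\fs_0$ is the parabolic subalgebra $\fs_0(0)\oplus\fs_0(1)$. Its Levi subalgebra $\fs_0(0)=\Lie Q_0\oplus\CC z$ contains $\fb'$. Since $\fb'$ kills $e$, \eqref{eqPeirce} gives an isomorphism of $\fb'$-modules
\[
N=\Hom(\CC e,\,V/[\fs_0,e])\simeq\fs_1' .
\]
As $z$ acts on $N$ by zero and $[\fb',x']=\fs_1'$, a Borel subgroup of $Q_0$ has an open orbit in $N$. Finally, $N\neq0$ because $K$ is not transitive on $X$.
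\end{proof}

\begin{proof}[Proof of Theorem \ref{thMax}]
The subalgebra $\fk$ is semisimple, hence algebraic, and $r_\fg=n-1$. So the inequality is necessary by Theorem \ref{thMain}.

Assume that $b_\fk\geq n-1$, and apply Lemma \ref{leList}. Replacing $V$ by $V^*$ changes $\fk$ by an automorphism of $\fsl(n)$, which does not affect boundedness. Each pair in the table is $([\fs_0,\fs_0],\fs_1)$ for the standard grading of Hermitian type of the simple Lie algebra $\fs$ in the third column. The last column gives the codimension of the closed $K$-orbit in $\PP(V)$, which is positive. Hence $\fk$ is bounded by Lemma \ref{leGraded}(b).

In the remaining case $\fk=\fsp(V)$, $n\geq4$, let $X$ be the Grassmannian of planes in $V$. The isotropic planes form a closed $K$-orbit, cut out transversally by the symplectic form. Its normal space at a plane $W$ is the line $\Lambda^2W^*$. The group $Q_0=GL(W)\times Sp(n-4)$ acts on this line by a non-trivial character, so Theorem \ref{thSuff} applies.
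\end{proof}

\end{document}
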